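\documentclass[10pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\Large\bfseries A short proof of the quantitative mean-field limit\\ for repulsive Coulomb flows at bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang, Qiao, Wu and Zhang recently proved a quantitative mean-field limit for the repulsive Coulomb gradient flow, in every dimension $d\ge2$ and on every finite time interval, when the limiting density is merely bounded. We give a short proof of their theorem, with the same rates and the same exponent $(1+T\|\rho_0\|_\infty)^{-c_d}$. It uses one decomposition throughout, obtained by cutting the heat kernel representation of the potential at a single time. This gives the sharp lower bound and the sharp commutator estimate for the modulated energy in about a page, so neither has to be imported. It also splits the limiting field and justifies the differentiation of the energy. The theorem then follows from a linear differential inequality along each trajectory. The same method proves their weak--strong estimate for Riesz interactions with $d-2<s<d$.
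\end{abstract}

\section{Introduction}

\subsection{Model and motivation}
Let $d\ge2$ and let $g$ be the Coulomb kernel,
\begin{equation}\label{eq:kernel}
 g(x)=\begin{cases}-(2\pi)^{-1}\log|x|,&d=2,\\
 \bigl((d-2)|\mathbb S^{d-1}|\bigr)^{-1}|x|^{2-d},&d\ge3,\end{cases}
 \qquad -\Delta g=\delta_0 .
\end{equation}
We compare the particle system
\begin{equation}\label{eq:particles}
 \dot x_i=-K_i,\qquad K_i:=\frac1N\sum_{j\ne i}\nabla g(x_i-x_j),\qquad 1\le i\le N,
\end{equation}
with the equation
\begin{equation}\label{eq:pde}
 \partial_t\rho=\nabla\cdot(\rho u),\qquad u=\nabla g*\rho .
\end{equation}
Equation \eqref{eq:pde} is globally well posed for bounded densities \cite{SV}. For such densities $u$ is in general only log-Lipschitz, while the usual comparison with \eqref{eq:particles} needs a Lipschitz field. Jiang, Qiao, Wu and Zhang overcame this obstacle in \cite[Theorem~2.1]{JQWZ}. Our purpose is to prove that theorem by a short and elementary argument.

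\subsection{Mean-field convergence and propagation of chaos}
The theorem bounds three errors at once: the Wasserstein distance between the law of the particles and $\rho_t^{\otimes N}$, the modulated energy, and the time integral of the mean-square error in the force. For independent initial positions, the first bound gives a rate of propagation of chaos. We derive all three from a deterministic estimate that holds for every collision-free initial configuration.

\subsection{Related work}
Comparing two flows through a transported coupling goes back to Dobrushin \cite{Dob}. For Coulomb and Riesz flows, the modulated energy method is due to Duerinckx \cite{Due} and Serfaty \cite{Ser}; see also \cite{NRS}. Its central inequality bounds a commutator by the modulated energy, and rests on a stress-energy identity used in \cite{LS,Due,Ser}. The form with the sharp additive error, for all Coulomb and super-Coulomb kernels, is proved by Rosenzweig and Serfaty \cite{RS}, who give the earlier history. That proof smears each charge over a radius that depends on the distance to its nearest neighbor. So do the recent versions for Yukawa kernels \cite{JQWZ2} and their superpositions \cite{LR}.

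Hess-Childs, Rosenzweig and Serfaty \cite{HRS} avoid smearing by writing the kernel as an integral over scales and truncating that integral. Lemma~\ref{lem:energy} below is their argument, with a Gaussian profile. They observe that the commutator estimate is false for a single Gaussian. They therefore use Bessel potentials and Kato--Ponce inequalities, which ask more than Lipschitz regularity of the field. Heat kernels are used for related purposes in \cite{NS,WZ}.

For bounded densities, Rosenzweig \cite{Ros1,Ros2} mollified the limiting field at a variable scale. He obtained convergence for point vortices, and for a short time in higher dimensions. The mollification cannot be avoided by simply replacing the Lipschitz norm in the commutator estimate with the BMO norm of the gradient \cite{HRS2}. The key idea of \cite{JQWZ} is that, for the gradient flow, the dissipation absorbs the part of the field discarded in the mollification, and controls the transport cost as well. We keep that idea.

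\subsection{Main contributions}
The statements below are those of \cite{JQWZ}, and the inequality in Proposition~\ref{prop:commutator} is known \cite{RS}. The contribution is the proof, which is simpler in three respects.
\begin{enumerate}
\item \emph{No finite-$N$ inequality is imported.}
The proof in \cite{JQWZ} quotes lower bounds from \cite{Ser,HRS} and the commutator estimate from \cite{RS}, and adapts them separately for $d=2$ and $d\ge3$. We prove both inequalities directly, for all $d\ge2$ together. After Gaussian smoothing at one fixed scale, the commutator is a stress-energy term plus a remainder of Friedrichs type \cite{Fri,DL}. The remainder involves $|\nu|$, where $\nu$ is the empirical measure minus $\rho$. It is controlled by the energy because $|\nu|=\nu+2\rho$. This use of the sign of the charges is what allows a Gaussian.

\item \emph{The comparison is linear and deterministic.}
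The proof in \cite{JQWZ} weights the transport cost, averages a family of differential inequalities, selects a dyadic scale from the averaged error, and applies an Osgood lemma, with separate treatment of large data. We prescribe the mollification scale in advance, so that it is itself the integrating factor. Only the final bound is averaged, so nothing is differentiated under an expectation.

\item \emph{The chain rule is classical.}
With the same cut of the kernel, the regularized energies and their derivatives converge uniformly. The modulated energy is therefore $C^1$ in time, and no limit of singular commutators is needed.
\end{enumerate}
Apart from elementary analysis, the Coulomb proof quotes two results, both about the limiting equation alone. They are stated at the start of Section~\ref{sec:limit}.

\subsection{Outline of the proof and organization}
Section~\ref{sec:results} states the results. Section~\ref{sec:basic} cuts the kernel at the microscopic scale and proves the two finite-$N$ inequalities. Section~\ref{sec:limit} makes the same cut at a free scale $\eps$ and obtains $u=v+w$, with $\|\nabla v\|_\infty=O(1+\log(1/\eps))$ and $\|w\|_\infty=O(\eps)$. Section~\ref{sec:coulomb} applies the commutator estimate to $v$, absorbs $w$ in the dissipation, and completes the Coulomb proof. Section~\ref{sec:riesz}, which is not needed for it, treats Riesz kernels.

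\section{Main results}\label{sec:results}

\subsection{Notation for the theorem statements}
Let $N\ge2$, and let $\Omega_N$ be the set of $X_N=(x_1,\dots,x_N)\in(\R^d)^N$ with distinct entries. For $X_N\in\Omega_N$ and a bounded probability density $\rho$ with finite second moment, put
\[
 \mu_N:=\frac1N\sum_i\delta_{x_i},\qquad \nu:=\mu_N-\rho,\qquad e_i:=K_i-u(x_i).
\]
The modulated energy and the mean-square force error are
\[
 F_N(X_N,\rho):=\iint_{x\ne y}g(x-y)\dd\nu(x)\dd\nu(y),\qquad
 r_N(X_N,\rho):=\frac1N\sum_i|e_i|^2 .
\]
An \emph{initial law} is a measure $\rho_N^0\in\mathcal P_2((\R^d)^N)$ concentrated on $\Omega_N$. Its image under the flow of \eqref{eq:particles} is $\rho_N(t)$. Given positive numbers $\eta_N$ and $\zeta_N$, specified below, the initial error and the total error are
\begin{align*}
 a_N&:=\frac1NW_2^2(\rho_N^0,\rho_0^{\otimes N})
   +\int\bigl(F_N(\cdot,\rho_0)+\eta_N\bigr)\dd\rho_N^0+\zeta_N,\\
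 \mathcal E_N(T)&:=\sup_{0\le t\le T}\left[\frac1NW_2^2(\rho_N(t),\rho_t^{\otimes N})
   +\int\bigl(F_N(\cdot,\rho_t)+\eta_N\bigr)\dd\rho_N(t)\right]
   +\int_0^T\!\!\int r_N(\cdot,\rho_t)\dd\rho_N(t)\dd t .
\end{align*}

\subsection{Coulomb interactions with bounded limiting density}
For $\rho_0\in\mathcal P_2(\R^d)\cap L^\infty(\R^d)$ put $M:=\|\rho_0\|_\infty$ and
\[
 m(t):=\frac{M}{1+tM},\qquad
 \gamma(t):=\exp\Bigl(-c_d\int_0^tm\Bigr)=(1+tM)^{-c_d},
\]
\[
 \eta_N:=A_d\begin{cases}\bigl(1+\log(1+NM)\bigr)/N,&d=2,\\ M^{1-2/d}N^{-2/d},&d\ge3,\end{cases}
 \qquad
 \zeta_N:=\begin{cases}(1+\log N)/N,&d=2,\\ N^{-2/d},&d\ge3.\end{cases}
\]
As in \cite{JQWZ}, $A_d$ and $c_d$ are fixed, sufficiently large constants depending only on $d$. In Sections~\ref{sec:basic}--\ref{sec:coulomb}, $C$ denotes constants depending only on $d$, and $\Lambda$ denotes constants depending only on $d$ and $M$.

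\begin{theorem}[{Coulomb flows with bounded density; \cite[Theorem~2.1]{JQWZ}}]\label{thm:coulomb}
Let $d\ge2$, and let $\rho$ be the global bounded solution of \eqref{eq:pde} with datum $\rho_0\in\mathcal P_2(\R^d)\cap L^\infty(\R^d)$. Then $F_N(\cdot,\rho_t)+\eta_N\ge0$ on $\Omega_N$ for all $t\ge0$. For every $T>0$, every $N\ge2$ and every initial law with $a_N<\infty$,
\begin{equation}\label{eq:main}
 \mathcal E_N(T)\le4e^{\Lambda T}\bigl(a_N^{\gamma(T)}+a_N\bigr).
\end{equation}
If $\rho_N^0=\rho_0^{\otimes N}$, then $\mathcal E_N(T)\le C_{T,d,\rho_0}\,\zeta_N^{\gamma(T)}$.
\end{theorem}

\begin{remark}
The symmetry of $\rho_N^0$, assumed in \cite{JQWZ}, is not needed. The prefactor is left unspecified there, and we do not optimize its dependence on $T$. The value of $A_d$ is immaterial as long as $F_N+\eta_N\ge0$: enlarging it increases $\mathcal E_N(T)$, and increases $a_N$ by at most a fixed multiple of $\zeta_N\le a_N$.
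\end{remark}

\subsection{Weak--strong stability for Riesz interactions}
Here $g(x)=s^{-1}|x|^{-s}$ with $d\ge2$ and $d-2<s<d$, and the convolution in \eqref{eq:pde} is distributional. We put $\alpha:=s-d+2$ and use the inhomogeneous Besov norm $\|\rho\|_{B^\alpha_{\infty,q}}=\|(2^{j\alpha}\|\Delta_j\rho\|_\infty)_{j\ge-1}\|_{\ell^q}$.

\begin{theorem}[{Riesz flows; \cite[Theorem~2.4]{JQWZ}}]\label{thm:riesz}
Let $1\le q\le\infty$, and let
$\rho\in C([0,T];\mathcal P_2)\cap L^\infty(0,T;L^\infty\cap B^\alpha_{\infty,q})$
solve \eqref{eq:pde} in distributions. Put $M:=\sup_{t\le T}\|\rho_t\|_\infty$, $\zeta_N:=N^{s/d-1}$ and $\eta_N:=A_{d,s}M^{s/d}\zeta_N$, and let $A_{d,s}$ and $c_{d,s}$ be sufficiently large. There is $\Lambda=\Lambda(T,d,s,q,\rho)$ such that, for every $N\ge2$ and every initial law with $a_N<\infty$,
\[
 \mathcal E_N(T)\le\Lambda\begin{cases}
 a_N^{\gamma_T}+a_N,&q=\infty,\\[1mm]
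 a_N\exp\bigl(\Lambda(1+\log_+(1/a_N))^{1-1/q}\bigr),&q<\infty,
 \end{cases}
 \qquad
 \gamma_T:=\exp\Bigl(-c_{d,s}\int_0^T\|\rho_t\|_{B^\alpha_{\infty,\infty}}\dd t\Bigr).
\]
If $\rho_N^0=\rho_0^{\otimes N}$, then $\zeta_N\le a_N\le\Lambda\zeta_N$.
\end{theorem}

The exponent in \cite{JQWZ} has the larger integrand $(1+M+\|\rho_t\|_{B^\alpha_{\infty,\infty}})^2$, so the estimate stated there follows.

\section{Basic identities and estimates}\label{sec:basic}
In this section $X_N\in\Omega_N$ is fixed, and $\rho\in\mathcal P_2(\R^d)$ is any density with $\|\rho\|_\infty\le M$. Note that
\[
 \nu(\R^d)=0,\qquad |\nu|=\mu_N+\rho=\nu+2\rho,\qquad \|\rho\|_2^2\le M .
\]

\subsection{Cutting the kernel}
The heat kernel $p_\theta(x)=(4\pi\theta)^{-d/2}e^{-|x|^2/4\theta}$ satisfies
\begin{equation}\label{eq:gauss}
 |x|^k|\nabla^jp_\theta(x)|\le C\theta^{(k-j)/2}p_{2\theta}(x),\qquad j,k\in\{0,1,2\}.
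\end{equation}
For $\tau>0$ let $g_\tau:=p_\tau*g$, a smooth even function. We have $\partial_\tau g_\tau=p_\tau*\Delta g=-p_\tau$, and $\nabla g_\tau\to0$ as $\tau\to\infty$ by scaling. Hence
\begin{equation}\label{eq:cut}
 g=g_\tau+f_\tau,\qquad f_\tau:=\int_0^\tau p_\theta\dd\theta\ge0,\qquad
 \nabla g_\tau=\int_\tau^\infty\nabla p_\theta\dd\theta .
\end{equation}
By \eqref{eq:gauss}, $\nabla g_\tau$ and $\nabla^2g_\tau$ are bounded, and
\begin{equation}\label{eq:f}
 \|f_\tau\|_1=\tau,\qquad \|\nabla f_\tau\|_1\le C\sqrt\tau,\qquad
 |x|\,|\nabla f_\tau(x)|\le Cf_{2\tau}(x).
\end{equation}
The case $\tau=1$ shows that $F_N$ is an absolutely convergent integral, and that
\begin{equation}\label{eq:bounded}
 \bigl\||\nabla g|*\rho\bigr\|_\infty\le M\|\nabla f_1\|_1+\|\nabla g_1\|_\infty\le\Lambda .
\end{equation}

\subsection{The modulated energy}
Define the long-range and short-range energies
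\[
 D_\tau:=\iint g_\tau(x-y)\dd\nu(x)\dd\nu(y),\qquad
 S_\tau:=\iint_{x\ne y}f_\tau(x-y)\dd|\nu|(x)\dd|\nu|(y)\ge0 .
\]

\begin{lemma}\label{lem:energy}
For every $\tau>0$,
\begin{equation}\label{eq:energy}
 D_\tau=\int_\tau^\infty\|p_{\theta/2}*\nu\|_2^2\dd\theta\ge0,\qquad
 D_\tau+S_\tau\le F_N+\frac{g_\tau(0)}N+4M\tau .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cut}, $g_\tau(x)-g_\tau(0)=\int_\tau^\infty(p_\theta(x)-p_\theta(0))\dd\theta$, and the integrand is at most $C|x|^2\theta^{-1-d/2}$ in absolute value. Evaluate at $x-y$ and integrate against $\nu\otimes\nu$. The constants drop out because $\nu(\R^d)=0$, and $p_\theta=p_{\theta/2}*p_{\theta/2}$ gives the formula for $D_\tau$.

The diagonal has $\nu\otimes\nu$-measure $1/N$, and $\nu\otimes\nu=|\nu|\otimes|\nu|-2\mu_N\otimes\rho-2\rho\otimes\mu_N$. Therefore
\[
 F_N=D_\tau-\frac{g_\tau(0)}N+S_\tau-4\int f_\tau*\rho\dd\mu_N .
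\]
It remains to use $f_\tau*\rho\le M\tau$.
\end{proof}

\subsection{The commutator}
For a bounded Borel vector field $v$, set
\begin{equation}\label{eq:C}
 C_N[v]:=\iint_{x\ne y}(v(x)-v(y))\cdot\nabla g(x-y)\dd\nu(x)\dd\nu(y).
\end{equation}
The integral converges absolutely by \eqref{eq:bounded}. Expanding it and using that $\nabla g$ is odd, we get
\begin{equation}\label{eq:J}
 C_N[v]=\frac2N\sum_iv(x_i)\cdot e_i+J[v],\qquad
 J[v]:=\frac2N\sum_i\bigl(\nabla g*(v\rho)\bigr)(x_i)+2\int v\cdot u\,\rho .
\end{equation}
Here the convolution of two vector fields includes their scalar product. By \eqref{eq:bounded},
\begin{equation}\label{eq:Jbound}
 |J[v]|\le\Lambda\|v\|_\infty .
\end{equation}

\begin{proposition}[Lower bound and commutator estimate]\label{prop:commutator}
If $A_d$ is large enough, then $F_N+\eta_N\ge0$, and every bounded Lipschitz field $v$ satisfies
\[
 |C_N[v]|\le C\|\nabla v\|_\infty(F_N+\eta_N).
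\]
\end{proposition}

\begin{proof}
Put $L:=\|\nabla v\|_\infty$ and $\tau:=(NM)^{-2/d}$. By scaling, $g_\tau(0)/N$ equals $g_1(0)M\tau$ if $d\ge3$, and $(g_1(0)+(4\pi)^{-1}\log(NM))/N$ if $d=2$. Thus $g_\tau(0)/N+17M\tau\le\eta_N$ for large $A_d$. Since $g_\theta(0)$ decreases in $\theta$, Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:coercive}
 D_\theta+S_\theta+M\tau\le F_N+\eta_N\qquad(\tau\le\theta\le4\tau).
\end{equation}
This proves the lower bound. Now insert $g=f_{2\tau}+g_{2\tau}$ in \eqref{eq:C}, and write $C_N[v]=I_f+I_g$ accordingly.

\emph{Step 1: short range.}
The last inequality in \eqref{eq:f} gives $|I_f|\le CLS_{4\tau}$.

\emph{Step 2: long range.}
Let $\sigma:=p_\tau*\nu\in L^2$ and $G:=\nabla g_\tau*\nu$. Then $G$ is a smooth bounded gradient field, $\nabla\cdot G=-\sigma$, and $\widehat G=i\xi|\xi|^{-2}e^{-\tau|\xi|^2}\widehat\nu$. Plancherel's theorem and \eqref{eq:energy} give
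\begin{equation}\label{eq:G}
 \|G\|_2^2=D_{2\tau},\qquad 2\tau\|p_{2\tau}*\nu\|_2^2\le D_{2\tau}.
\end{equation}
The inequality holds because the integrand in \eqref{eq:energy} is nonincreasing in $\theta$. The integrand of $I_g$ vanishes on the diagonal, and $\nabla g_{2\tau}*\nu=p_\tau*G$. Hence
\begin{equation}\label{eq:Ig}
 I_g=2\int v\cdot(p_\tau*G)\dd\nu=2\int G\cdot\bigl(p_\tau*(v\nu)\bigr)\dd x
 =2\int v\cdot G\,\sigma\dd x+2\int G\cdot R\dd x,
\end{equation}
where
\[
 R(x):=\int(v(y)-v(x))\,p_\tau(x-y)\dd\nu(y).
\]
Since $G$ is a gradient, $-2\sigma G=\nabla\cdot(2G\otimes G-|G|^2\mathrm{Id})$. Integration by parts gives
\[
 \Bigl|2\int v\cdot G\,\sigma\Bigr|=\Bigl|\int\nabla v:(2G\otimes G-|G|^2\mathrm{Id})\Bigr|\le CLD_{2\tau}.
\]
A cutoff at radius $n$ costs $O(n^{-1}\|v\|_\infty\|G\|_2^2)$, so there is no term at infinity. For the remainder, \eqref{eq:gauss} gives
\[
 |R|\le CL\sqrt\tau\;p_{2\tau}*|\nu|=CL\sqrt\tau\;p_{2\tau}*(\nu+2\rho),
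\]
and so
\begin{equation}\label{eq:R}
 \|R\|_2^2\le CL^2\tau\bigl(\|p_{2\tau}*\nu\|_2^2+M\bigr).
\end{equation}
By \eqref{eq:G} and the Cauchy--Schwarz inequality, $|I_g|\le CL(D_{2\tau}+M\tau)$. Add Step 1 and apply \eqref{eq:coercive}.
\end{proof}

\section{The limiting Coulomb equation}\label{sec:limit}
We quote two published results.
\begin{enumerate}
\item[(a)] \emph{Bounded solutions} \cite[Theorems~3.1, 4.1 and 5.1]{SV}. For $\rho_0\in\mathcal P_2\cap L^\infty$, equation \eqref{eq:pde} has a unique global weak solution with bounded density. It belongs to $C([0,\infty);\mathcal P_2)$ and satisfies $\|\rho_t\|_\infty\le m(t)$. By continuity in time, this bound holds for every $t$.
\item[(b)] \emph{Superposition principle} \cite[Theorem~8.2.1]{AGS}. Suppose that a narrowly continuous curve of probability measures solves $\partial_t\rho+\nabla\cdot(b\rho)=0$ on $[0,T]$, with $b$ bounded and Borel. Then the $\rho_t$ are the time marginals of a probability measure concentrated on integral curves of $b$.
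\end{enumerate}
From now on $\rho$ is the solution in (a). Since $m(t)\le M$, Section~\ref{sec:basic} applies to each $\rho_t$ with the same $\eta_N$.

\begin{lemma}[Splitting of the field]\label{lem:field}
For $t\ge0$ and $0<\eps\le1$, write $u_t=v+w$ with $v:=\nabla g_{\eps^2}*\rho_t$ and $w:=\nabla f_{\eps^2}*\rho_t$. Then $v$ is bounded, and
\[
 \|\nabla v\|_\infty\le Cm(t)\log\frac1\eps+C,\qquad \|w\|_\infty+|J[w]|\le\Lambda\eps .
\]
\end{lemma}

\begin{proof}
The second bound follows from \eqref{eq:f} and \eqref{eq:Jbound}. For the first, \eqref{eq:cut} and \eqref{eq:gauss} give
\[
 \|\nabla v\|_\infty\le m(t)\int_{\eps^2}^1\|\nabla^2p_\theta\|_1\dd\theta+\|\nabla^2g_1\|_\infty
 \le Cm(t)\int_{\eps^2}^1\frac{\mathrm d\theta}\theta+C. \qedhere
\]
\end{proof}

Each $v$ is continuous in $(t,x)$, and $v\to u$ uniformly as $\eps\to0$. So $u$ is bounded and continuous in $(t,x)$. The choice $\eps=|x-y|\le1$ gives
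\[
 |u_t(x)-u_t(y)|\le\Lambda|x-y|\Bigl(1+\log\frac1{|x-y|}\Bigr).
\]
By Osgood's uniqueness criterion, $\dot y=-u_t(y)$ has a unique global flow $\Psi^t$, continuous in the initial point. By (b), $\rho_t=(\Psi^t)_\#\rho_0$.

\section{Coulomb flows with bounded density}\label{sec:coulomb}

\subsection{The particle flow and the chain rule}
Along a local solution of \eqref{eq:particles} in $\Omega_N$,
\begin{equation}\label{eq:dissipation}
 \frac{\mathrm d}{\mathrm dt}\frac1{N^2}\sum_{i\ne j}g(x_i-x_j)=-\frac2N\sum_i|K_i|^2,\qquad
 \frac{\mathrm d}{\mathrm dt}\frac1N\sum_i|x_i|^2=-\frac1{N^2}\sum_{i\ne j}(x_i-x_j)\cdot\nabla g(x_i-x_j).
\end{equation}
The last expression is constant if $d=2$, and is $d-2$ times the nonincreasing energy if $d\ge3$. So the particles stay bounded on bounded time intervals, and each $g(x_i-x_j)$ stays bounded below. The upper bound on the energy then keeps the particles apart. Thus \eqref{eq:particles} has a global smooth flow on $\Omega_N$.

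\begin{lemma}[Chain rule]\label{lem:chain}
The function $t\mapsto F_N(X_N(t),\rho_t)$ is $C^1$, and $F_N'=-2r_N-C_N[u_t]$.
\end{lemma}

\begin{proof}
We have
\[
 F_N=\frac1{N^2}\sum_{i\ne j}g(x_i-x_j)-\frac2N\sum_i(g*\rho_t)(x_i)+\int(g*\rho_t)\,\rho_t .
\]
The first term is differentiated in \eqref{eq:dissipation}. In the other two, replace $g$ by $g_\delta$ and write $\rho_t=(\Psi^t)_\#\rho_0$. As $\nabla g_\delta$ and $u$ are bounded and continuous, we may differentiate under the integral:
\begin{align*}
 \frac{\mathrm d}{\mathrm dt}(g_\delta*\rho_t)(x_i)&=-K_i\cdot(\nabla g_\delta*\rho_t)(x_i)+\bigl(\nabla g_\delta*(u_t\rho_t)\bigr)(x_i),\\
 \frac{\mathrm d}{\mathrm dt}\int(g_\delta*\rho_t)\,\rho_t&=-2\int u_t\cdot(\nabla g_\delta*\rho_t)\,\rho_t .
\end{align*}
By \eqref{eq:f}, replacing $g_\delta$ by $g$ changes the differentiated functions by at most $M\delta$, and the right-hand sides by at most $\Lambda(1+|K_i|)\sqrt\delta$. Both convergences are uniform on bounded time intervals. So the limits are $C^1$, and the formulas hold for $g$. Summing them gives
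\[
 F_N'=-\frac2N\sum_iK_i\cdot e_i-J[u_t].
\]
Substitute $K_i=e_i+u_t(x_i)$ and use \eqref{eq:J}.
\end{proof}

\subsection{The estimate along one trajectory}
Let $X_N(t)$ solve \eqref{eq:particles}, and let $y_i(t):=\Psi^t(y_i(0))$ for arbitrary points $y_i(0)\in\R^d$. Define
\[
 Q:=\frac1N\sum_i|x_i-y_i|^2,\qquad
 Z(t):=Q(t)+\bigl(F_N(t)+\eta_N\bigr)+\int_0^tr_N .
\]
The three terms of $Z$ are nonnegative and $C^1$.

\begin{proposition}[Deterministic estimate]\label{prop:path}
If $c_d$ is large enough, then for every $\eps_0\in(0,1]$ and $t\ge0$,
\begin{equation}\label{eq:path}
 Z(t)\le e^{\Lambda t}\,\eps_0^{\gamma(t)}\Bigl(1+\frac{Z(0)}{\eps_0}\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t$ and $\eps\in(0,1]$, and split $u_t=v+w$ as in Lemma~\ref{lem:field}. Put $L:=\|\nabla v\|_\infty$ and $W:=\|w\|_\infty$. Since $\dot x_i-\dot y_i=-e_i-(u_t(x_i)-u_t(y_i))$,
\[
 Q'\le2\sqrt{Qr_N}+2LQ+4W\sqrt Q .
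\]
In Lemma~\ref{lem:chain}, estimate $C_N[v]$ by Proposition~\ref{prop:commutator} and $C_N[w]$ by \eqref{eq:J}:
\[
 F_N'\le-2r_N+CL(F_N+\eta_N)+2W\sqrt{r_N}+|J[w]| .
\]
In $Z'=Q'+F_N'+r_N$, the terms containing $r_N$ add up to
\[
 -r_N+2\sqrt{r_N}\,(\sqrt Q+W)\le(\sqrt Q+W)^2 .
\]
Moreover $(\sqrt Q+W)^2+4W\sqrt Q\le4Q+4W^2$. Therefore
\begin{equation}\label{eq:Zgeneral}
 Z'\le(CL+4)Z+4W^2+|J[w]| .
\end{equation}
By Lemma~\ref{lem:field}, for $c_d$ large enough,
\begin{equation}\label{eq:Z}
 Z'(t)\le\Bigl(c_dm(t)\log\frac1\eps+\Lambda\Bigr)Z(t)+\Lambda\eps
 \qquad\text{for all }t\ge0\text{ and all }\eps\in(0,1].
\end{equation}
Now take $\eps(t):=\eps_0^{\gamma(t)}\in(0,1]$. Since $\gamma'=-c_dm\gamma$, we have $\eps'=c_dm\,\eps\log(1/\eps)$. The logarithms cancel in the derivative of $Z/\eps$, leaving
\[
 \Bigl(1+\frac Z\eps\Bigr)'\le\Lambda\Bigl(1+\frac Z\eps\Bigr).
\]
Integration gives \eqref{eq:path}.
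\end{proof}

\subsection{Passage to the \texorpdfstring{$N$}{N}-particle law}
\begin{proof}[Proof of Theorem~\ref{thm:coulomb}]
The lower bound is in Proposition~\ref{prop:commutator}. Draw $(X_N(0),(y_i(0))_i)$ from an optimal coupling of $\rho_N^0$ and $\rho_0^{\otimes N}$, so that $\mathbb EZ(0)\le a_N$. The quantities $Q$, $F_N+\eta_N$ and $r_N$ are nonnegative, and continuous in time and in the initial points. At time $t$ the two configurations have laws $\rho_N(t)$ and $\rho_t^{\otimes N}$, so $N^{-1}W_2^2(\rho_N(t),\rho_t^{\otimes N})\le\mathbb EQ(t)$. With Tonelli's theorem this gives
\[
 \mathcal E_N(T)\le2\sup_{t\le T}\mathbb EZ(t).
\]
Take the expectation of \eqref{eq:path} with $\eps_0:=\min\{1,a_N\}$. For $t\le T$ we have $\gamma(t)\ge\gamma(T)$. So $\mathbb EZ(t)$ is at most $2e^{\Lambda T}a_N^{\gamma(T)}$ if $a_N\le1$, and at most $2e^{\Lambda T}a_N$ if $a_N>1$. This proves \eqref{eq:main}.

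If $\rho_N^0=\rho_0^{\otimes N}$, the Wasserstein term in $a_N$ vanishes, and
\begin{equation}\label{eq:product}
 \int F_N(\cdot,\rho_0)\dd\rho_0^{\otimes N}
 =\Bigl(\frac{N-1}N-2+1\Bigr)\int(g*\rho_0)\rho_0=-\frac1N\int(g*\rho_0)\rho_0 .
\end{equation}
Since $1/N\le\zeta_N\le1$ and $\eta_N\le\Lambda\zeta_N$, we get $a_N\le C_{d,\rho_0}\zeta_N$. The stated rate follows from \eqref{eq:main}.
\end{proof}

\section{The super-Coulomb Riesz regime}\label{sec:riesz}
We now prove Theorem~\ref{thm:riesz}. In this section $C$ depends on $d$ and $s$, and $\Lambda$ may also depend on $T$, $q$ and $\rho$. The $L^\infty$ and Besov norms are lower semicontinuous under narrow convergence. Hence they are measurable functions of $t$, and the assumed bounds hold for every $t\in[0,T]$.

Put $\beta:=(d-s)/2\in(0,1)$, so that $\alpha=2(1-\beta)$. By scaling, there is $c=c(d,s)>0$ such that
\[
 g=f_\tau+g_\tau,\qquad
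 f_\tau:=c\int_0^\tau\theta^{\beta-1}p_\theta\dd\theta,\qquad
 g_\tau:=c\int_\tau^\infty\theta^{\beta-1}p_\theta\dd\theta .
\]
The function $g_\tau$ and its first two derivatives are bounded. Also $\|f_\tau\|_1=c\tau^\beta/\beta$, $g_\tau(0)=g_1(0)\tau^{-s/2}$, and $|x||\nabla f_\tau|\le Cf_{2\tau}$.

\subsection{Lower bound and commutator estimate}
We show that Proposition~\ref{prop:commutator} remains true. For bounded Lipschitz $v$, the integral \eqref{eq:C} still converges absolutely, because $s<d$. The proof of Lemma~\ref{lem:energy} gives
\[
 D_\tau=c\int_\tau^\infty\theta^{\beta-1}\|p_{\theta/2}*\nu\|_2^2\dd\theta,\qquad
 D_\tau+S_\tau\le F_N+\frac{g_\tau(0)}N+CM\tau^\beta .
\]
For $\tau=(NM)^{-2/d}$, both error terms are multiples of $M\tau^\beta=M^{s/d}N^{s/d-1}$. So \eqref{eq:coercive} holds with $M\tau^\beta$ in place of $M\tau$, and Step 1 is unchanged.

In Step 2 we write the kernel as a mixture of Yukawa kernels and use the stress tensor of each, a device taken from \cite{LR} (see also \cite{JQWZ2}). From $\Gamma(1-\beta)\theta^{\beta-1}=\int_0^\infty e^{-\lambda\theta}\lambda^{-\beta}\dd\lambda$ we get
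\[
 g_{2\tau}=\int_0^\infty k_\lambda\dd\omega(\lambda),\qquad
 k_\lambda:=\int_{2\tau}^\infty e^{-\lambda(\theta-2\tau)}p_\theta\dd\theta=(\lambda-\Delta)^{-1}p_{2\tau},\qquad
 \mathrm d\omega:=\frac{c\,e^{-2\lambda\tau}\lambda^{-\beta}}{\Gamma(1-\beta)}\dd\lambda .
\]
The measure $\omega$ has mass $c(2\tau)^{\beta-1}$. Keep $\sigma$ and $R$ as in Step 2, and put $h:=(\lambda-\Delta)^{-1}\sigma$. Then
\[
 E_\lambda:=\iint k_\lambda(x-y)\dd\nu(x)\dd\nu(y)=\int\bigl(|\nabla h|^2+\lambda h^2\bigr),\qquad
 \int E_\lambda\dd\omega=D_{2\tau}.
\]
As in \eqref{eq:Ig}, the commutator with kernel $k_\lambda$ equals $2\int\nabla h\cdot(v\sigma+R)$. We have
\[
 -2\sigma\nabla h=\nabla\cdot\bigl(2\nabla h\otimes\nabla h-(|\nabla h|^2+\lambda h^2)\mathrm{Id}\bigr).
\]
With \eqref{eq:R}, this bounds that commutator by $CL(E_\lambda+\tau\|p_{2\tau}*\nu\|_2^2+M\tau)$, uniformly in $\lambda$. Integrate against $\omega$ and use $\tau^\beta\|p_{2\tau}*\nu\|_2^2\le CD_{2\tau}$. The result is $|I_g|\le CL(D_{2\tau}+M\tau^\beta)$, as required.

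\subsection{Splitting of the field}
Let $\|\cdot\|_*$ be the norm of the algebra of bounded H\"older functions of exponent $1-\beta$. Since $\alpha>1-\beta$, we have $\|\rho_t\|_*\le\Lambda$. As $\nabla p_\theta$ has integral zero, $\|\nabla p_\theta*\phi\|_\infty\le C\theta^{-\beta/2}\|\phi\|_*$. Hence, for integrable $\phi$ with $\|\phi\|_*<\infty$, the functions $\nabla g_\delta*\phi$ converge uniformly to the distributional convolution, and
\begin{equation}\label{eq:holder}
 \|\nabla g*\phi-\nabla g_\delta*\phi\|_\infty\le C\delta^{\beta/2}\|\phi\|_*,\qquad
 \|\nabla g*\phi\|_\infty\le C(\|\phi\|_*+\|\phi\|_1).
\end{equation}
We use \eqref{eq:J} to define $C_N[v]$ whenever $\|v\|_*<\infty$. This is the limit as $\delta\to0$ of \eqref{eq:C} with kernel $g_\delta$. For bounded Lipschitz $v$ it agrees with \eqref{eq:C} by dominated convergence, since $|\nabla g_\delta|\le|\nabla g|$. By \eqref{eq:holder}, $|J[v]|\le\Lambda\|v\|_*$.

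For $0<\theta\le1$ put $b(\theta):=\theta^\beta\|\nabla^2p_\theta*\rho_t\|_\infty$. The Bernstein and heat semigroup bounds on dyadic blocks \cite[Lemmas~2.1 and 2.4]{BCD} read $\|\nabla^2p_\theta*\Delta_j\rho_t\|_\infty\le C4^je^{-4^j\theta/C}\|\Delta_j\rho_t\|_\infty$. Thus
\[
 b(\theta)\le C\sum_{j\ge-1}(4^j\theta)^\beta e^{-4^j\theta/C}\,2^{j\alpha}\|\Delta_j\rho_t\|_\infty .
\]
Schur's test gives $\|b\|_{L^q((0,1),\mathrm d\theta/\theta)}\le C\|\rho_t\|_{B^\alpha_{\infty,q}}$, and also $b\le\Lambda$.

For $0<\eps\le1$ let $\delta:=\eps^{2/\beta^2}$, $v:=\nabla g_\delta*\rho_t$ and $w:=u_t-v$. H\"older's inequality gives
\begin{equation}\label{eq:rieszv}
 \|\nabla v\|_\infty\le c\int_\delta^1b(\theta)\frac{\mathrm d\theta}\theta+C
 \le C\|\rho_t\|_{B^\alpha_{\infty,q}}\Bigl(\log\frac1\eps\Bigr)^{1-1/q}+C .
\end{equation}
For $\theta\le1$, the function $\nabla p_\theta*\rho_t$ is bounded by $\Lambda\theta^{-\beta/2}$, and its gradient by $\Lambda\theta^{-\beta}$. By interpolation, $\|\nabla p_\theta*\rho_t\|_*\le\Lambda\theta^{-\beta+\beta^2/2}$. Therefore
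\begin{equation}\label{eq:rieszw}
 \|w\|_*+|J[w]|\le\Lambda\int_0^\delta\theta^{\beta^2/2-1}\dd\theta\le\Lambda\eps .
\end{equation}
The case $\eps=1$ shows that $\|u_t\|_*\le\Lambda$.

\subsection{Proof of the weak--strong estimate}
\begin{proof}[Proof of Theorem~\ref{thm:riesz}]
Estimates \eqref{eq:rieszv} and \eqref{eq:rieszw} replace Lemma~\ref{lem:field}, and yield the flow $\Psi^t$ as in Section~\ref{sec:limit}. The particle flow is global by \eqref{eq:dissipation}, because $-x\cdot\nabla g=sg$. In the proof of Lemma~\ref{lem:chain}, uniform convergence now follows from $\|f_\delta\|_1\to0$ and from \eqref{eq:holder} with $\phi=\rho_t$ and $\phi=u_t\rho_t$. Hence \eqref{eq:Zgeneral} holds. For $c_{d,s}$ large enough and all $\eps\in(0,1]$, it gives
\[
 Z'\le\Bigl(c_{d,s}\|\rho_t\|_{B^\alpha_{\infty,q}}\bigl(\log(1/\eps)\bigr)^{1-1/q}+\Lambda\Bigr)Z+\Lambda\eps .
\]
If $q=\infty$, this is \eqref{eq:Z} with $\|\rho_t\|_{B^\alpha_{\infty,\infty}}$ in place of $m(t)$. The rest of Section~\ref{sec:coulomb} applies, with $\eps(t)$ now Lipschitz in time. If $q<\infty$, keep $\eps=\min\{1,a_N\}$ fixed. Gronwall's lemma gives
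\[
 Z(t)\le\bigl(Z(0)+\Lambda a_N\bigr)\exp\bigl(\Lambda(1+\log_+(1/a_N))^{1-1/q}\bigr),\qquad t\le T,
\]
and we take expectations as before. The bound on $a_N$ for tensorized data follows from \eqref{eq:product}.
\end{proof}

\section{Conclusion}
The mean-field theorem at bounded density follows from one cut of the heat kernel representation, the stress-energy identity, and a linear differential inequality. The cut at the microscopic scale produces the errors $N^{-2/d}$ and $(1+\log N)/N$. The cut at the moving scale $\eps_0^{\gamma(t)}$ produces the loss in the exponent. As in \cite{JQWZ}, the dissipation is essential to absorb the rough part of the field, so the argument does not cover conservative flows.

\end{document}
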